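\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Step}{\operatorname{Step}}
\newcommand{\Solve}{\operatorname{Solve}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}
\title{A short proof of the length bound for solving polynomial differential equations over unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pouly and Gra\c{c}a proved that the solution of a polynomial system $y'=p(y)$ can be computed at any time $t$ in its domain, with error at most $\varepsilon$, in time polynomial in $-\log\varepsilon$ and in the pseudo-length of the solution curve. No bound on the solution has to be supplied.

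We give a short, self-contained proof of this theorem, for both arithmetic and bit complexity. The algorithm is Picard iteration on polynomials whose coefficients are rounded toward zero, and one contraction inequality controls all of its errors. The proof needs no Taylor remainder, no analyticity and no Gr\"onwall lemma. It also replaces the exponential dependence on the dimension by a polynomial dependence on the dimension and on the number of terms of $p$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the cost of solving a polynomial initial-value problem
\begin{equation}\label{eq:pivp}
y'=p(y),\qquad y(t_0)=y_0\in\R^d,
\end{equation}
where $p$ is a vector of polynomials of degree $k$. The inputs are $t_0$, $y_0$, $p$, a time $t\ge t_0$ and an accuracy $\varepsilon>0$. The solution is assumed to exist on $[t_0,t]$, and the task is to find $x$ with $\norm{x-y(t)}\le\varepsilon$. The cost is measured against the \emph{pseudo-length}
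\[
\Len(t_0,t)=\int_{t_0}^t\Sigma p\,\max(1,\norm{y(u)})^k\,du,
\]
where $\Sigma p$ is the largest sum of the absolute values of the coefficients of a component of $p$. The main theorem of Pouly and Gra\c{c}a \cite{PG16} states that the task can be solved with arithmetic and bit complexity
\begin{align}
C_{arith}&=\poly\big(k^d,\Len(t_0,t),\log\norm{y_0},-\log\varepsilon\big),\label{eq:pg_arith}\\
C_{\Q,bit}&=\poly\big(k,\Len(t_0,t),\log\norm{y_0},\log\Sigma p,-\log\varepsilon\big)^d.\label{eq:pg_bit}
\end{align}

\subsection{Why another proof?}\label{sec:why}

This theorem supplies one direction of the characterization of polynomial time by differential equations of polynomial length \cite{BGP17}, so a proof that can be checked quickly is worth having.

The proof in \cite{PG16} builds on three results from earlier work: a bound on Taylor remainders obtained by Cauchy majorants, a Gr\"onwall-type theorem on the dependence on initial values, and complexity bounds for computing Taylor series. It must then break a circularity. The required precision depends on an integral along the unknown solution, and this integral can be estimated only if the precision is already sufficient. The integral is therefore guessed. A two-sided comparison with the step sizes and an analysis of a second, virtual run then show that a guess which is too small is always detected.

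\subsection{A note on the statement}\label{sec:statement}

Two conventions are implicit in \eqref{eq:pg_arith} and \eqref{eq:pg_bit}, both forced by the need to read the input. First, $k$ stands there for $\max(2,k)$, as it does in the algorithm of \cite{PG16}. Second, \eqref{eq:pg_bit} omits the cost of handling the rational inputs, which can be arbitrarily long while all the displayed parameters stay bounded. We make this cost explicit, as an additive term polynomial in the size of the input numbers.

\subsection{Contributions}

Theorem~\ref{th:main} proves \eqref{eq:pg_arith} and \eqref{eq:pg_bit} without the three earlier results, the two-sided comparison or the virtual run. It rests on three observations.
\begin{itemize}
\item \emph{The Picard iterates can be compared directly with the true solution.} The inherited error, the truncation and the rounding then fit into one inequality, \eqref{eq:contraction}. No other solution of the equation is ever considered.
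\item \emph{Rounding toward zero cannot increase $\Sigma$.} The iterates therefore stay small at every precision, and their coefficients are short by construction.
\item \emph{It is enough to guess the number of steps.} Up to rounding, a step at most doubles the error, so $N$ steps need about $N$ extra bits. The algorithm checks this guess by counting. The pseudo-length enters only through a one-sided estimate: each full step uses up at least $1/(18k)$ of it.
\end{itemize}
The resulting bounds are stronger than \eqref{eq:pg_arith} and \eqref{eq:pg_bit}. They are polynomial in $d$, $k$ and the number of terms of $p$, and the arithmetic bound has no separate dependence on $y_0$.

\subsection{Related work}

The closest work is \cite{PG16}. From it we keep the pseudo-length, the choice of the step size from the norm of the current point, and the restart with a doubled guess. Pouly \cite{Pou16} extended the theorem to real inputs, using the algorithm of \cite{PG16} as a subroutine. Our step size has the exponent $k$ where \cite{PG16} has $k-1$; the same effect is obtained in \cite{Pou16} by adding a dummy variable. Kawamura, Steinberg and Thies \cite{KST18} obtain parameterized bounds for analytic systems by power series methods.

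The earlier algorithm of Bournez, Gra\c{c}a and Pouly \cite{BGP12} uses equal steps and needs a bound on $\max\norm{y}$ as an input. Our Lipschitz estimate \eqref{eq:lip} is proved as in that paper. The cost of their algorithm grows with $(t-t_0)\,\Sigma p\,\max\norm{y}^k$, which is too large to give \eqref{eq:pg_arith} or \eqref{eq:pg_bit}.

\begin{example}[Large degree]
Follow $y'=y^k$, $y(0)=1$, with $k\ge2$, up to the time $t$ at which $y(t)=2$. Then $\Len(0,t)=1$, whereas $t\,\Sigma p\,\max\norm{y}^k=(2^k-2)/(k-1)$.
\end{example}

Our individual tools are known. Picard iteration on truncated polynomials appears in Parker and Sochacki \cite{PS96} and in the Taylor models of Berz and Makino \cite{BM98}. Farjudian \cite{Far12} obtains polynomial-time bounds from Picard iteration with Chebyshev truncation. The sum of the absolute values of the coefficients is a standard algebra norm in computer-assisted proofs \cite{EKW84}. Enclosing the solution by a first-exit argument is standard in validated integration; Perdomo \cite{Per26} gives a recent account for a rounded Taylor method. For fixed degree, a bit bound polynomial in the dimension and the number of terms appears in \cite{KG26}, by a Taylor method with equal steps. What we add is the combination of these tools into a short proof of the full length bound.

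\section{Preliminaries}

\subsection{Notations and basic facts}

We write $\norm{\cdot}$ for the maximum norm. For a real polynomial $q$ in one or several variables, $\Sigma q$ is the sum of the absolute values of its coefficients. It satisfies $\Sigma(q_1+q_2)\le\Sigma q_1+\Sigma q_2$ and $\Sigma(q_1q_2)\le\Sigma q_1\,\Sigma q_2$. For a vector of polynomials, $\Sigma$ denotes the maximum over the components.

We may assume that $\varepsilon\le1$. We may also assume that $k\ge1$, since $y(t)=y_0+(t-t_0)p$ when $p$ is constant. Put
\[
V(x)=\Sigma p\,\max(1,\norm{x})^k>0,\qquad\text{so that}\qquad
\Len(a,b)=\int_a^bV(y(u))\,du.
\]
Bounding each monomial gives $\norm{p(x)}\le V(x)$. Finally, $B(x)$ denotes the closed ball with centre $x$ and radius $1/k$.

\begin{lemma}[Local bounds]\label{lem:local}
Let $x\in\R^d$, let $v,w\in B(x)$, and let $P\in\R[s]^d$ satisfy $\Sigma P\le1/k$. Then
\begin{gather}
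V(x)/3<V(v)<3V(x),\label{eq:speed}\\
\norm{p(v)-p(w)}\le3kV(x)\norm{v-w},\label{eq:lip}\\
\Sigma\big(p(x+P)\big)\le3V(x).\label{eq:comp}
\end{gather}
\end{lemma}

\begin{proof}
Let $R=(1+1/k)\max(1,\norm{x})$. Since $(1+1/k)^k<3$, we have $R^k\,\Sigma p<3V(x)$. Each of $1$, $\norm{v}$, $\norm{w}$ and $\Sigma(x+P)$ is at most $R$. This gives $V(v)<3V(x)$, and exchanging $x$ and $v$ completes \eqref{eq:speed}.

Now take a monomial of degree at most $k$. Changing its factors one at a time shows that its values at $v$ and $w$ differ by at most $kR^{k-1}\norm{v-w}\le kR^k\norm{v-w}$. Its value at $x+P$ is a polynomial whose $\Sigma$ is at most $R^k$. Summing over the terms of each component of $p$ gives \eqref{eq:lip} and \eqref{eq:comp}.
\end{proof}

\subsection{Complexity model}

We use the two models of \cite{PG16}. The arithmetic complexity $C_{arith}$ counts field operations and comparisons, on real inputs and with rational constants. The bit complexity $C_{\Q,bit}$ counts the steps of a Turing machine on rational inputs. In that case $\ell$ denotes the largest bit size of an input number, counting numerator and denominator.

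The vector $p$ is given as a list of $S$ terms, each consisting of a component index, a coefficient and an exponent vector. Thus $S\le d(k+1)^d$, even if all monomials of degree at most $k$ are listed. The polynomials hidden in $\poly$ do not depend on any input.

\subsection{Rounding polynomials}

Let $m\ge1$ be an integer and let $Q\in\R[s]^d$ satisfy $Q(0)=0$ and $\Sigma Q\le1$. Define $[Q]_m$ by deleting the terms of degree greater than $m$ and rounding every remaining coefficient \emph{toward zero} to a multiple of $2^{-m}$. Then
\begin{equation}\label{eq:round}
\Sigma[Q]_m\le\Sigma Q,\qquad
\norm{Q(s)-[Q]_m(s)}\le2^{1-m}\quad\text{for }0\le s\le\tfrac12.
\end{equation}
Indeed, no coefficient grows in absolute value. In each component the deleted terms contribute at most $2^{-m}\Sigma Q\le2^{-m}$ to the error, and the rounding contributes at most $2^{-m}\sum_{j\ge1}2^{-j}=2^{-m}$.

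\section{The rounded Picard method}

Algorithm~\ref{alg:step} turns an approximation $x$ of $y(u)$ into an approximation of $y(u+h)$. The polynomial $x+P_j(s)$ is meant to approximate $y(u+2hs)$. The step thus ends at $s=1/2$, within the range of \eqref{eq:round}.

\begin{algorithm}[ht]
\caption{One step, with precision $m$}\label{alg:step}
\begin{algorithmic}[1]
\Function{Step}{$x,h,m$}
\State $P_0:=0$
\For{$j=0,\ldots,m-1$}
  \State $Q_j(s):=2h\int_0^sp\big(x+P_j(\tau)\big)\,d\tau$ \Comment{exact polynomial arithmetic}
  \State $P_{j+1}:=[Q_j]_m$
\EndFor
\State \Return $x+P_m(1/2)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}[One step]\label{lem:step}
Assume that $y$ satisfies $y'=p(y)$ on $[u,u+h]$, and that
\[
r:=\norm{x-y(u)}\le\frac1{2k},\qquad 0\le h\le\frac1{6kV(x)}.
\]
Then
\begin{enumerate}
\item[(a)] $\Len(u,u+h)\ge hV(x)/3$;
\item[(b)] $\Sigma P_j\le1/k$ and $\Sigma Q_j\le1/k$ throughout Algorithm~\ref{alg:step};
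\item[(c)] $\norm{\Step(x,h,m)-y(u+h)}\le2r+5\cdot2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The solution stays in $B(x)$ on $[u,u+h]$. Otherwise there is a first time $u'\in(u,u+h]$ with $\norm{y(u')-x}=1/k$. On $[u,u']$ we have $\norm{y'}\le V(y)<3V(x)$ by \eqref{eq:speed}. Hence $\norm{y(u')-x}<r+3hV(x)\le1/k$, a contradiction. Integrating the lower bound in \eqref{eq:speed} now gives (a).

(b) We have $\Sigma P_0=0$, and integration from $0$ to $s$ does not increase $\Sigma$. So if $\Sigma P_j\le1/k$, then \eqref{eq:comp} and \eqref{eq:round} give
\[
\Sigma P_{j+1}\le\Sigma Q_j\le2h\cdot3V(x)\le1/k.
\]

(c) For $0\le s\le1/2$, both $y(u+2hs)$ and $x+P_j(s)$ lie in $B(x)$, by the two previous paragraphs. Let
\[
E_j=\max_{0\le s\le1/2}\norm{x+P_j(s)-y(u+2hs)},
\]
so that $E_0\le1$. The differential equation gives
\begin{multline*}
x+Q_j(s)-y(u+2hs)\\
=x-y(u)+2h\int_0^s\Big(p\big(x+P_j(\tau)\big)-p\big(y(u+2h\tau)\big)\Big)\,d\tau.
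\end{multline*}
Bound the integrand by \eqref{eq:lip}, and pass from $Q_j$ to $P_{j+1}$ by \eqref{eq:round}. This yields
\begin{equation}\label{eq:contraction}
E_{j+1}\le r+3khV(x)E_j+2^{1-m}\le r+\tfrac12E_j+2^{1-m}.
\end{equation}
Therefore $E_m\le2(r+2^{1-m})+2^{-m}E_0\le2r+5\cdot2^{-m}$. Taking $s=1/2$ gives (c).
\end{proof}

\section{The adaptive Picard algorithm}

Algorithm~\ref{alg:solve} tries to reach $t$ in at most $N$ steps, at a precision that is safe for $N$ steps. We call such an attempt a \emph{run}. If a run stops short of $t$, the algorithm starts again with $N$ doubled.

\begin{algorithm}[ht]
\caption{Solving \eqref{eq:pivp}}\label{alg:solve}
\begin{algorithmic}[1]
\Function{Solve}{$t_0,y_0,p,t,\varepsilon$}
\State $n:=$ the least positive integer with $2^{-n}\le\min\big(\varepsilon,\frac1{2k}\big)$
\For{$N=1,2,4,8,\ldots$}
  \State $m:=N+n+3$;\quad $u:=t_0$;\quad $x:=y_0$
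  \For{$i=1,\ldots,N$}
    \State $h:=\min\big(t-u,\frac1{6kV(x)}\big)$
    \State $x:=\Step(x,h,m)$;\quad $u:=u+h$
    \State \textbf{if} $u=t$ \textbf{then return} $x$
  \EndFor
\EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Accuracy and number of steps]\label{lem:correct}
Assume that $y$ satisfies \eqref{eq:pivp} on $[t_0,t]$. Then every call to $\Step$ in Algorithm~\ref{alg:solve} meets the hypotheses of Lemma~\ref{lem:step}. The algorithm stops with $N\le\max(1,36k\Len(t_0,t))$, and its output satisfies $\norm{x-y(t)}\le\varepsilon$.
\end{lemma}

\begin{proof}
We claim that after $i\le N$ steps of any run,
\[
\norm{x-y(u)}\le5(2^i-1)2^{-m}.
\]
This holds for $i=0$. The right-hand side is less than $2^{N+3-m}=2^{-n}\le\min(\varepsilon,\frac1{2k})$. So Lemma~\ref{lem:step} applies to the next step, if there is one, and part (c) gives the claim for $i+1$. In particular, any value returned is within $\varepsilon$ of $y(t)$.

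If a run does not return, each of its $N$ steps has $h=1/(6kV(x))$. By Lemma~\ref{lem:step}(a), each of them covers a pseudo-length of at least $1/(18k)$, so $N\le18k\Len(t_0,t)$. Hence some run returns. Either it has $N=1$, or the run with $N/2$ failed and $N\le36k\Len(t_0,t)$.
\end{proof}

It remains to count operations.

\begin{theorem}[Correctness and complexity of $\Solve$]\label{th:main}
Assume that $y$ satisfies \eqref{eq:pivp} on $[t_0,t]$. Then $x=\Solve(t_0,y_0,p,t,\varepsilon)$ satisfies $\norm{x-y(t)}\le\varepsilon$, and it is computed with complexity
\begin{align*}
C_{arith}&=\poly\big(d,k,S,\Len(t_0,t),-\log\varepsilon\big),\\
C_{\Q,bit}&=\poly\big(d,k,S,\Len(t_0,t),-\log\varepsilon\big)+\poly(\ell).
\end{align*}
In particular \eqref{eq:pg_arith} and \eqref{eq:pg_bit} hold, with the conventions of Section~\ref{sec:statement}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:correct} gives the accuracy. It also shows that in every run
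\[
N\le m\le M:=36k\Len(t_0,t)+n+4,\qquad\text{where }n=O(1+\log k-\log\varepsilon).
\]
All runs together make at most $2M$ steps, and hence at most $2M^2$ updates $P_j\mapsto P_{j+1}$.

\emph{Arithmetic complexity.} An update expands $S$ products, each of a coefficient and at most $k$ univariate polynomials of degree at most $m$. It then adds them, integrates, multiplies by $2h$ and rounds at most $dm$ coefficients. These coefficients lie in $[-1,1]$ by Lemma~\ref{lem:step}(b). Each is therefore rounded in $O(m)$ operations, by finding its sign and then its binary digits through comparisons. With schoolbook multiplication, an update costs $\poly(d,k,S,M)$ operations. So does the computation of $n$, of $h$ and of $x+P_m(1/2)$. This proves the first bound.

\emph{Bit complexity.} We perform the same operations exactly, on reduced fractions, and check that all numbers have size $\poly(d,k,S,M,\ell)$.

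The coefficients of $P_j$ are multiples of $2^{-m}$ in $[-1,1]$. The coordinates of $P_m(1/2)$ are multiples of $4^{-m}$ in $[-1,1]$, so those of $x-y_0$ are multiples of $4^{-m}$ in $[-N,N]$. Thus $P_j$, $x$ and the full step size $1/(6kV(x))$ have polynomial size, with one bound for all steps. The time $u$ is either $t$, or $t_0$ plus at most $N$ full step sizes. The step $h$ is either a full step size or $t-u$. So every update starts from data of polynomial size.

Within an update, write these data over a common denominator. Since $\Sigma$ is submultiplicative, a product of at most $k$ integer polynomials with $\Sigma\le2^b$ has coefficients of absolute value at most $2^{kb}$. The remaining sums, the multiplications by $2h$ and by the coefficients of $p$, the divisions by integers up to $km+1$ and the rounding also keep the sizes polynomial. The total cost is therefore $\poly(d,k,S,M,\ell)$. Applying $\alpha\beta\le\alpha^2+\beta^2$ to each monomial of this bound separates $\ell$ from the other parameters, which proves the second bound.

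\emph{Comparison.} Let $K=\max(2,k)$. Each of $d$, $k$ and $S$ is at most $d(k+1)^d\le K^{3d}$. Substituting this gives \eqref{eq:pg_arith} and \eqref{eq:pg_bit}.
\end{proof}

\section{Conclusion and future work}

The theorem of Pouly and Gra\c{c}a follows from two properties of a rounded Picard step. It loses about one bit of accuracy and, unless it is the last step, it advances by at least $1/(18k)$ in pseudo-length. Hence $O(1+k\Len(t_0,t))$ steps suffice, with as many extra bits.

The algorithm was chosen for the brevity of its analysis, and we make no claim about its practical speed. When the solution is large, its steps are shorter than those of \cite{PG16}. We have also left aside the question, raised in \cite{PG16}, of how far the pseudo-length can be replaced by the true length of the curve.

\end{document}
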